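# A short proof of the cup product lemma for continuous plurisubharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the cup product lemma of Napier and Ramachandran for continuous plurisubharmonic functions, in its most general form. The metric only has to control the growth of the function, so one coarse smoothing suffices, and we obtain that smoothing from a single implicit equation. We also prove the Bochner–Hartogs application directly.

## 1. Introduction

We identify Hermitian metrics with their $(1,1)$-forms and write psh for plurisubharmonic. Manifolds are connected. The main theorem of Napier and Ramachandran [NR3] is the following. (We use the numbering of the arXiv version.)

**Theorem A** ([NR3, Theorem 0.1]). *Let $\varphi$ be a continuous psh function on a complete Kähler manifold $(X,\omega_0)$. There is a complete Kähler metric $\omega\ge\omega_0$ such that $\partial\varphi\wedge\theta=0$ as a current for every holomorphic $1$-form $\theta$ that is $L^2$ with respect to $\omega$.*

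Their general version allows Hermitian metrics, countably many functions, covering spaces, and a closed set on which the metric is not changed. It is Theorem B in §4. Their application to the Bochner–Hartogs property is Theorem C in §5.

**Previous work.** Cup product lemmas go back to Gromov [Gro]. For smooth $\varphi$ with bounded gradient one may take $\omega=\omega_0$ [NR1, Corollary 5.4]. For continuous $\varphi$, the only proof I know is that of [NR3]. It first proves a relative form of the smoothing theorem of Richberg [Ri] and Greene–Wu [GW], using regularized maxima. It then takes an infinite sequence of smoothings $\varphi_\nu\to\varphi$ and builds a metric in which every $e^{\varphi_\nu}$ has bounded gradient. The $\varphi_\nu$ need not be psh, so Stokes' theorem leaves error terms. These are followed through the positive and negative parts of the Levi forms as $\nu\to\infty$. This takes six lemmas in addition to the smoothing theorem.

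**What is new.** The three theorems are due to Napier and Ramachandran. The contribution here is the proof, which is simpler in two ways.

1. *There is no approximating sequence in the construction.* A Caccioppoli inequality applies to the nonsmooth function $e^\varphi$ itself and needs only linear growth (Lemma 2). One smooth function within distance $1$ of $\varphi$ therefore determines the metric. The error terms, the splitting of Levi forms and the limit in $\nu$ all disappear.
2. *The smoothing is given by one equation* (Lemma 1). It needs neither regularized maxima nor nested coverings, and the relative case requires no further gluing.

No result of [NR1], [NR2] or [NR3] is used, and no global smoothing theorem is quoted.

Several ideas are borrowed. The cutoff argument in Lemma 2 is that of the Liouville theorems of Yau [Y] and Karp [K]. Lemma 1 is an implicit variant of Demailly's gluing formula $\log\sum\chi_k^2e^{u_k}$ [D1, §3]. The use of closed positive forms, and of the Levi form of a square to bound a gradient, comes from [NR1] and [NR3].

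**Standard facts.** Theorem A is trivial in dimension one, so we assume throughout that the dimension is $n\ge2$.

**(F1)** A locally bounded psh function $u$ lies in $W^{1,2}_{\rm loc}$. Indeed, locally we may assume $u\ge0$. Its convolutions $u_s$ satisfy $2|\nabla u_s|^2\le\Delta(u_s^2)$, and integration against a test function bounds $\nabla u_s$ in $L^2_{\rm loc}$.

**(F2)** An $L^2$ harmonic form on a complete Riemannian manifold is closed ([Ga]; see [Gro, §1.1]). In particular, $L^2$ holomorphic forms on a complete Kähler manifold are closed.

**(F3)** For $(1,0)$-covectors $\xi,\theta$ we have
$$i\xi\wedge\bar\xi\wedge i\theta\wedge\bar\theta\wedge\omega^{n-2}=c(n)\,|\xi\wedge\theta|^2\,\omega^n,\qquad c(n)>0.$$
To check this, take a unitary coframe with $\theta\in\mathbb Ce_1$ and $\xi\in\mathbb Ce_1+\mathbb Ce_2$.

## 2. Two lemmas

In both lemmas, $(M,\omega)$ is a Hermitian manifold, $K\subset M$ is closed, and $\varphi$ is a continuous psh function on $M$ that is locally constant near $K$. For Theorems A and C, take $K=\emptyset$.

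**Lemma 1.** *For every continuous $\delta>0$ there is a smooth function $f$, locally constant near $K$, such that*
$$e^\varphi\le 3f,\qquad i\partial\bar\partial (f^2)\ge-\delta\omega+4i\,\partial f\wedge\bar\partial f. \tag{1}$$

*Proof.* Put $\eta=\frac12\delta e^{-2\varphi-2}$. It suffices to find a smooth $\rho$ with
$$|\rho-\varphi|\le1,\qquad \rho=\varphi\ \text{ near }K,\qquad i\partial\bar\partial\rho\ge-\eta\omega .$$
Then $f=e^\rho$ works, since $i\partial\bar\partial (f^2)=2e^{2\rho}\,i\partial\bar\partial\rho+4i\,\partial f\wedge\bar\partial f$.

Choose smooth real functions $\chi_k$ with $\sum\chi_k^2=1$, whose supports $S_k$ are compact, lie in coordinate charts, and form a locally finite family. Set
$$A_k=i\partial\bar\partial(\chi_k^2)-4i\,\partial\chi_k\wedge\bar\partial\chi_k,\qquad B=\sum_k|A_k|,$$
where $|\cdot|$ is the operator norm with respect to $\omega$. Choose constants $N_k\ge1$ with $N_k\ge e^2B/\eta$ on $S_k$.

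Convolving $\varphi$ in a chart gives a smooth psh function $u_k$ near $S_k$. We take the radius of convolution so small that $|u_k-\varphi|\le1/N_l$ on each of the finitely many nonempty sets $S_k\cap S_l$, and $u_k=\varphi$ near the compact set $K\cap S_k$. Define $\rho$ by
$$\sum_k\chi_k^2\,e^{N_k(u_k-\rho)}=1. \tag{2}$$

At a point $x$, only the indices with $x\in S_k$ matter. The left side of (2) has negative derivative in $\rho$. It is at least $1$ for $\rho=\min u_k(x)$ and at most $1$ for $\rho=\max u_k(x)$. So (2) has a unique solution, which lies between these two values and is smooth by the implicit function theorem. It follows that $\rho=\varphi$ near $K$, and that on $S_k$
$$|\rho-\varphi|\le 1/N_k\le1,\qquad w_k:=N_k(u_k-\rho)\le2.$$

With $\xi_k=\chi_k\partial w_k+2\partial\chi_k$, the product rule gives
$$i\partial\bar\partial(\chi_k^2e^{w_k})=e^{w_k}\big(\chi_k^2\,i\partial\bar\partial w_k+i\xi_k\wedge\bar\xi_k+A_k\big)\ \ge\ e^{w_k}\big(-N_k\chi_k^2\,i\partial\bar\partial\rho+A_k\big).$$
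By (2), the left sides add up to zero. Therefore
$$\Big(\sum_k N_k\chi_k^2e^{w_k}\Big)\,i\partial\bar\partial\rho\ \ge\ \sum_k e^{w_k}A_k\ \ge\ -e^2B\,\omega .$$
Again by (2), the coefficient on the left is at each $x$ a weighted average of the $N_k$ with $x\in S_k$. It is thus positive and at least $e^2B/\eta$. Hence $i\partial\bar\partial\rho\ge-\eta\omega$. ∎

**Lemma 2.** *Suppose that $\omega$ is complete and that $e^\varphi\le C(1+r)$, where $r$ is the distance to a fixed point. Let $T$ be a smooth $(n-1,n-1)$-form on $M$ whose restriction to $M\setminus K$ is semipositive, closed and $L^1$. Then*
$$i\partial\varphi\wedge\bar\partial\varphi\wedge T=0\quad\text{almost everywhere.}$$

*Proof.* The function $u=e^\varphi$ is psh. By (F1) it lies in $W^{1,2}_{\rm loc}$, and $du=u\,d\varphi$. Since $du=0$ near $K$, we have $\bar\partial u\wedge dT=0$ and $i\partial\bar\partial u\wedge T\ge0$ on all of $M$. So for every test function $\zeta\ge0$,
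$$\int i\partial\zeta\wedge\bar\partial u\wedge T=-\int\zeta\,i\partial\bar\partial u\wedge T\le0 .$$
By density, the left side is $\le0$ for every compactly supported $\zeta\ge0$ in $W^{1,2}$.

For $R\ge1$, let $\tau=\min\{1,(2-r/R)^+\}$. This Lipschitz function has compact support because $\omega$ is complete. Take $\zeta=\tau^2u$. In terms of the semidefinite Hermitian form $\langle a,b\rangle=\int_{M\setminus K}ia\wedge\bar b\wedge T$, we obtain
$$\|\tau\,\partial u\|^2+2\langle u\,\partial\tau,\tau\,\partial u\rangle\le0 .$$
By Cauchy–Schwarz, $\|\tau\,\partial u\|\le2\|u\,\partial\tau\|$. Now $d\tau$ is supported in $\{R\le r\le2R\}$, where $u|d\tau|\le C(1+2R)/R\le3C$. Hence, with $C'$ independent of $R$,
$$\int_{\{r<R\}}i\partial u\wedge\bar\partial u\wedge T\ \le\ C'\int_{\{r\ge R\}\setminus K}|T|\,dV .$$
The right side tends to $0$ as $R\to\infty$, and the integrand on the left is nonnegative. ∎

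## 3. Proof of Theorem A

Apply Lemma 1 on $(X,\omega_0)$ with $\delta=1$, and put
$$\omega=2\omega_0+i\partial\bar\partial (f^2)\ \ge\ \omega_0+4i\,\partial f\wedge\bar\partial f. \tag{3}$$
This is a complete Kähler metric in which $f$ has bounded gradient. So $e^\varphi\le3f$ grows at most linearly.

Let $\theta$ be an $L^2$ holomorphic $1$-form on $(X,\omega)$. Then $T=i\theta\wedge\bar\theta\wedge\omega^{n-2}$ is semipositive and $L^1$, and it is closed by (F2). Lemma 2 and (F3) give $\partial\varphi\wedge\theta=0$ almost everywhere, and hence as a current. ∎

## 4. The general theorem

Let $\theta\not\equiv0$ be a closed holomorphic $1$-form on a domain. As in [NR3], a function is *constant on the leaves of $\theta$* if, whenever $\theta=dF$ on an open set, it is constant on each connected component of each fibre of $F$. Singular fibres are included.

**Theorem B** ([NR3, Theorem 4.2]). *Let $(X,\omega_0)$ be a complete Hermitian manifold, let $K\subset X$ be closed, and let $\delta:X\to(0,1)$ be continuous. Let $\{\varphi_j\}$ be a countable family of continuous psh functions, each locally constant near $K$. Then there is a smooth $\psi\ge0$ with $i\partial\bar\partial\psi\ge-\delta\omega_0$, constant on each component of $K$ and with all derivatives of positive order vanishing on $K$, that has the following property.*

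*Let $0<\epsilon<1$, let $\hat X\to X$ be a connected covering, with hats denoting pullbacks, and let $\omega$ be any Hermitian metric on $\hat X$ with*
$$\omega\ge\hat\omega_0+\epsilon\,i\partial\bar\partial\hat\psi .$$
*Call a smooth $(1,1)$-form $\beta$ on $\hat X$ admissible if, on $\hat X\setminus\hat K$, it is semipositive, is $L^1$ with respect to $\omega$, and satisfies $d(\beta\wedge\omega^{n-2})=0$. Then $\omega$ is complete, and the following hold for every $j$.*

**(a)** *If $\beta$ is admissible, then $\partial\hat\varphi_j\wedge\beta=0$ and $\partial\bar\partial\hat\varphi_j\wedge\beta=0$ as currents.*

**(b)** *Let $\theta$ be a smooth $(1,0)$-form on a domain $U\subset\hat X$ such that $i\theta\wedge\bar\theta$ is the restriction of an admissible form. Then $\partial\hat\varphi_j\wedge\theta=0$ on $U$. If $\theta\not\equiv0$ is closed and holomorphic, then $\hat\varphi_j$ is constant on its leaves.*

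**(c)** *If $\theta_1,\theta_2$ are closed holomorphic forms on $U$ as in (b), and $\hat\varphi_j$ is nonconstant on $U$, then $\theta_1\wedge\theta_2=0$.*

The intermediate version [NR3, Theorem 4.1] is the Kähler case, with the metric $\omega_0+\epsilon\,i\partial\bar\partial\psi$ on $X$ and $\beta=i\theta\wedge\bar\theta$.

*Proof.* Let $f_j$ be given by Lemma 1 for $\varphi_j$, $\omega_0$ and $\delta$. Choose $c_j>0$ with $\sum c_j\le1$, so small that
$$\psi=\sum c_jf_j^2$$
converges in the Fréchet space $C^\infty(X)$. Each $f_j$ is locally constant near $K$, so $\psi$ behaves on $K$ as stated. By (1), we have $i\partial\bar\partial\psi\ge-\delta\omega_0$ and, for each $j$,
$$\omega\ge(1-\epsilon)\hat\omega_0+4\epsilon c_j\,i\partial\hat f_j\wedge\bar\partial\hat f_j .$$
So $\omega$ is complete and $\hat f_j$ has bounded gradient. Write $\varphi=\hat\varphi_j$. For admissible $\beta$, Lemma 2 applies to $T=\beta\wedge\omega^{n-2}$ and gives
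$$i\partial\varphi\wedge\bar\partial\varphi\wedge\beta\wedge\omega^{n-2}=0\quad\text{a.e.} \tag{4}$$
The three assertions are local consequences of (4).

(a) Both identities are trivial near $\hat K$, so we work off $\hat K$. At a point, write $\beta=\sum_l i\theta_l\wedge\bar\theta_l$. If (4) holds there, (F3) gives $\partial\varphi\wedge\theta_l=0$ for each $l$. Thus $\partial\varphi\wedge\beta=0$.

Conjugating gives $\bar\partial\varphi\wedge T=0$, and applying $d$ gives $i\partial\bar\partial\varphi\wedge\beta\wedge\omega^{n-2}=0$. This says that the positive current $i\partial\bar\partial\varphi\wedge\beta$ has zero trace measure. A positive current with zero trace measure vanishes [D2, III.1].

(b) The first claim is (4) combined with (F3). For the second, let $\theta=dF$ and let $H=\{F=c\}$, with its reduced structure. Near a regular point of $H$ there are coordinates in which $F=c+z_1^m$. There $\partial\varphi\wedge dz_1=0$ a.e., so the real continuous function $\varphi$ depends only on $z_1$. Hence $\varphi$ is locally constant on $H_{\rm reg}$. By continuity it is constant on each irreducible component of $H$, and so on each connected component.

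(c) If $\theta_1\wedge\theta_2\not\equiv0$, then $\theta_1$ and $\theta_2$ are linearly independent almost everywhere. By (b), $\partial\varphi=0$ a.e. on $U$, so $\varphi$ is constant on $U$. ∎

## 5. The Bochner–Hartogs property

**Theorem C** ([NR3, Theorem 0.2]). *Let $(X,\omega_0)$ be a noncompact complete Kähler manifold with exactly one end. Suppose that $X$ has a continuous psh function $\varphi$ that is strictly psh on a $2$-dimensional analytic germ $Z$ at some point $p$. Then $H^1_c(X,\mathcal O)=0$.*

As in [NR3], we pass to a sublevel set with no $L^2$ holomorphic $1$-forms. The proof there concludes by quoting [NR2, Theorem 3.3]. We conclude with the maximum principle.

We need one standard fact [Gri, Theorem 5.1]. If a Riemannian manifold carries a nonconstant bounded continuous subharmonic function, then the Dirichlet Green functions of an exhaustion by smooth relatively compact domains increase to a finite Green function.

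*Proof.* Let $\alpha$ be a smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form. Since $X$ has one end, there is a connected compact set $L$, containing $p$ and $\operatorname{supp}\alpha$ in its interior, such that $X\setminus L$ is connected. As $\varphi$ is nonconstant, we can choose $a$ with
$$b:=\max_L\varphi<a<\sup_X\varphi .$$
Let $\Omega$ be the component of $\{\varphi<a\}$ containing $L$. Then $\partial\Omega\ne\emptyset$, and $\varphi=a$ on $\partial\Omega$.

*Step 1: a metric on $\Omega$.* Apply Lemma 1 on $\Omega$ to the psh function $-\log(a-\varphi)$, with $\delta=1$, and define $\omega$ by (3). Then $\omega\ge\omega_0$, and $f$ has bounded gradient and tends to $\infty$ at $\partial\Omega$. So $(\Omega,\omega)$ is a complete Kähler manifold.

Every closed $L^2$ holomorphic $1$-form $\theta$ on $(\Omega,\omega)$ is zero. Indeed, $e^\varphi$ is bounded on $\Omega$, so Lemma 2 and (F3) give $\partial\varphi\wedge\theta=0$. If $\theta\not\equiv0$, the proof of (b) above shows that $\varphi$ is constant on a hypersurface germ through $p$. This germ meets $Z$ in positive dimension, which contradicts strict plurisubharmonicity.

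*Step 2: solving $\bar\partial v=\alpha$ on $\Omega$.* Exhaust $\Omega$ by smooth domains $\Omega_k$ with $L\subset\Omega_k\Subset\Omega$. Let $G_k$ be the Dirichlet Green operator of $\bar\partial^*\bar\partial=\frac12d^*d$ on $\Omega_k$. Since $e^\varphi$ is bounded, subharmonic and nonconstant, the $G_k$ increase to a Green operator $G$ of $\Omega$.

Put $q=\bar\partial^*\alpha$, $v_k=G_kq$ and $v=Gq=\lim v_k$. On $\Omega_k$ we have
$$\|\bar\partial v_k\|_{L^2}^2=(q,v_k)=(\alpha,\bar\partial v_k).$$
So $\|\bar\partial v_k\|_{L^2}\le\|\alpha\|_{L^2}$, and hence $\bar\partial v\in L^2$. The $L^2$ form $\gamma=\alpha-\bar\partial v$ satisfies $\bar\partial\gamma=0$ and $\bar\partial^*\gamma=0$. It is therefore harmonic, and closed by (F2). Step 1, applied to $\bar\gamma$, gives $\gamma=0$.

*Step 3: the support of $v$.* Let $m=\max_L|v|$. For $N>0$, put
$$w=\big(e^{N(\varphi-b)}|v|-m\big)^+ .$$
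This function vanishes on $L$. It is psh off $\operatorname{supp}\alpha$, where $v$ is holomorphic. So it is subharmonic on $\Omega$.

Choose a test function $q_0\ge e^{N(a-b)}|q|$ on $\Omega$, so that $w\le Gq_0$. The function $Gq_0-G_kq_0$ is harmonic on $\Omega_k$ and equals $Gq_0$ on $\partial\Omega_k$. By the maximum principle,
$$w\le Gq_0-G_kq_0\longrightarrow0\qquad(k\to\infty).$$
Thus $|v|\le me^{-N(\varphi-b)}$ for every $N$, and so $v=0$ on $\Omega\cap\{\varphi>b\}$.

Since $\varphi=a>b$ on $\partial\Omega$, extension by zero gives a smooth solution of $\bar\partial v=\alpha$ on $X$. It is holomorphic on the connected set $X\setminus L$ and vanishes on the nonempty open subset $\{\varphi>b\}$. Hence $\operatorname{supp}v\subset L$. ∎
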